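\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\dbar{\overline\partial}
\newcommand\ow{\overline w}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\fb{\mathfrak b}
\newcommand\Ric{\operatorname{Ric}}

\begin{document}

\title[Balanced metrics on asymptotically conical manifolds]
{Balanced metrics on asymptotically conical manifolds and on the Kepler
manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncompact version of Donaldson's existence theorem for balanced
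metrics: a polarized asymptotically conical K\"ahler metric is a limit of
complete balanced metrics if and only if it is scalar-flat. No symmetry is
assumed, and no condition on automorphisms is needed. The result covers all
ALE gravitational instantons and all asymptotically conical Calabi-Yau
manifolds with integral K\"ahler class. As an application, the Kepler manifold
is shown to carry infinitely many non-isometric balanced metrics, but no
complete one.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected complex manifold of dimension $n\ge2$, and $L$ a
holomorphic line bundle over $X$ with a Hermitian metric $h$, locally
$h=e^{-\phi}$, of positive curvature
$$ \omega_h:=dd^c\phi, \qquad dd^c:=\tfrac i{2\pi}\partial\dbar . $$
Denote by $A^2_h$ the Bergman space of holomorphic sections of $L$ that are
square-integrable with respect to $h$ and $\omega_h^n/n!$, and by $K_h$ its
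reproducing kernel. The Kempf distortion function of $h$ is
$$ \epsilon_h(x):=e^{-\phi(x)}K_h(x,x)
 =\sup\{|s(x)|_h^2:\ s\in A^2_h,\ \|s\|\le1\}, $$
and $h$, or $\omega_h$, is \emph{balanced} if $\epsilon_h$ is a positive
constant. The model case is the Fock space, $\phi=|z|^2$ on $\CC^n$, for which
$\epsilon_h\equiv1$.

For compact $X$, Donaldson \cite{Don} proved that if $\omega_h$ has constant
scalar curvature and the automorphism group of $(X,L)$ is discrete modulo
scalars, then $L^k$ carries a balanced metric for every large $k$, and the
curvatures of these metrics, divided by $k$, converge to $\omega_h$. The
condition on automorphisms cannot be dropped \cite{OSY}.

For noncompact $X$ the existence problem was raised by Engli\v s \cite{Eng},
and the results we know of concern homogeneous or highly symmetric situations;
see \cite{BEY2} for the radial case and Sun and Sun \cite{SS} for a model
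problem in dimension one. Several classical scalar-flat metrics have been tested
individually. The multiples of the Burns-Simanca metric on the blow-up of
$\CC^2$ are balanced (Cannas Aghedu and Loi \cite{CAL}). On the other hand, no
integer multiple of the Eguchi-Hanson metric is balanced \cite{CA}, and
Calabi's Ricci-flat metrics are not even projectively induced (Loi, Zedda and
Zuddas \cite{LZZ}). For the Kepler manifold
$$ \HH:=\{z\in\CC^{n+1}:\ z_1^2+\dots+z_{n+1}^2=0,\ z\neq0\}, $$
Bommier-Hato, Engli\v s and Youssfi \cite{BEY} computed the reproducing kernels
of radial weights and their Tian-Yau-Zelditch (TYZ) expansions. They ended with
a dichotomy: for $n\ge3$, balanced metrics on $\HH$ with a prescribed boundary
exponent either do not exist or are not unique.

The aim of this paper is to establish Donaldson's existence theorem for the
whole class of manifolds with a conical end, and to deduce from it the answer
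for~$\HH$.

A complete Riemannian manifold $(X,g)$ is \emph{asymptotically conical} if,
outside a compact set, it is diffeomorphic to $(r_0,\infty)\times\Sigma$, with
$\Sigma$ compact, in such a way that
$$ |\nabla_0^j(g-g_0)|_{g_0}=O(r^{-\tau-j}), \qquad j=0,1,2,\dots, $$
for some $\tau>0$ and some cone metric $g_0=dr^2+r^2g_\Sigma$. We extend $r$ to
a smooth function $r\ge1$ on $X$. Our main result is the following.

\begin{theorem} \label{tA}
Assume that $\omega=\omega_h$ is asymptotically conical and scalar-flat, and
let $0<\nu<1$. Then for every sufficiently large $k$ there is a real-analytic
Hermitian metric $h_k=h^ke^{-u_k}$ on $L^k$ with
$$ \epsilon_{h_k}\equiv1 . $$
Its curvature $\omega_k$ is a complete K\"ahler form, and
\begin{equation} \label{eA}
 |u_k|\le Cr^\nu, \qquad
 \Big|\frac{\omega_k}k-\omega\Big|_\omega\le\frac Ck\,r^{\nu-2},
\end{equation}
with $C$ independent of $k$. There are smooth functions $v_j$ such that
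\begin{equation} \label{eB}
 \frac{\omega_k}k\approx\omega+\sum_{j=1}^\infty k^{-j}dd^cv_j
 \qquad\text{as }k\to\infty,
\end{equation}
uniformly on $X$ together with all covariant derivatives.

Conversely, let $\omega$ be asymptotically conical. If $L^k$ has balanced
metrics whose curvatures satisfy $\omega_k/k\to\omega$ uniformly with all
covariant derivatives, then $\omega$ is scalar-flat.
\end{theorem}

Every K\"ahler form with integral class is the curvature of some $(L,h)$. So,
subject only to integrality, the theorem applies to Kronheimer's gravitational
instantons \cite{Kro}, to the scalar-flat ALE metrics of LeBrun \cite{LeB} and
of Calderbank and Singer \cite{CS}, to Stenzel's metric on the smoothing
$T^*S^n$ of the Kepler cone \cite{Ste}, and to all other asymptotically conical
Calabi-Yau manifolds \cite{CH}. By Sun and Zhang \cite{SZ}, the last class
contains every complete Calabi-Yau manifold with Euclidean volume growth and
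quadratic curvature decay.

In contrast with the compact case, automorphisms cause no obstruction. Our
second result makes this visible.

\begin{theorem} \label{tB}
Let $B$ be a compact complex manifold of dimension $n-1$, and $E$ a line bundle
over $B$ such that $c_1(E)$ contains a K\"ahler metric of constant positive
scalar curvature. Then the total space of $E^{-1}$ carries infinitely many
complete balanced metrics. Their restrictions to the complement of the zero
section are balanced and pairwise non-isometric.
\end{theorem}

For instance, $B$ may be the K\"ahler-Einstein Fano manifold of \cite{OSY},
which is itself asymptotically Chow unstable. When $B$ is a quadric we obtain
the Kepler manifold. By a \emph{weight} we mean a Hermitian metric on the
trivial bundle, that is, a positive function.

\begin{theorem} \label{tC}
Let $n\ge2$.
\begin{itemize}
\item[(i)] There are infinitely many balanced weights on $\HH$, depending only
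on $|z|$, whose K\"ahler metrics are pairwise non-isometric. These metrics
extend to complete metrics on the blow-up of $\HH\cup\{0\}$ at the origin.
\item[(ii)] No balanced weight on $\HH$ defines a complete metric, and none is
commensurable with $|z|^\alpha$, $\alpha>0$, as $z\to0$.
\end{itemize}
\end{theorem}

Thus both halves of the dichotomy in \cite{BEY} play a role. Balanced metrics
exist and are not unique, while those with a positive exponent at the vertex do
not exist.

The proof of Theorem~\ref{tA} starts, as in \cite{Don}, from approximate
solutions provided by the TYZ expansion. Donaldson corrects these by a gradient
flow in a finite-dimensional symmetric space, which is not available here.
We solve the equation $\log\epsilon=0$ directly. Its linearization is built from
the Berezin transform and the Laplacian, as is familiar on compact manifolds
(see Fine \cite{Fine}). For the Fock space it is the operator $-m(-\Delta_0)$,
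where
\begin{equation} \label{eM}
 \Delta_0:=\sum_j\partial_j\dbar_j, \qquad
 m(t):=1-(1+t)e^{-t}=t^2\int_0^1se^{-st}\,ds .
\end{equation}
Since $m(0)=0$, there is no spectral gap, and the corrections have to be allowed
to grow at infinity. We invert high frequencies by an explicit convolution and
low frequencies by the Green operator of the Lichnerowicz operator. The main
point (Proposition~\ref{pMain}) is that near a point $x$ all errors, linear and
nonlinear, gain a power of the \emph{local} quantization parameter $kr(x)^2$.

We do not prove any uniqueness statement, we give no effective bound for~$k$,
and ends with less than Euclidean volume growth, such as that of the Taub-NUT
metric, are not covered.

Section~2 contains three lemmas on reproducing kernels, and Section~3 the linear
theory. Approximate solutions are constructed in Section~4, and Theorem~\ref{tA}
is proved in Section~5. Cones and the Kepler manifold are treated in Section~6.

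\section{Reproducing kernels}
Let $Y$ be an $n$-dimensional complex manifold admitting some complete K\"ahler
metric, and $\theta$ a K\"ahler form on $Y$, not necessarily complete, with
$\Ric\theta:=-dd^c\log\det\theta\ge-\theta/8$. A $C^2$ Hermitian metric
$e^{-\Phi}$ on a holomorphic line bundle over $Y$ will be called
\emph{admissible} if
$$ \theta/4\le dd^c\Phi\le4\theta . $$
Norms of sections are taken with respect to
$d\mu_\Phi:=e^{-\Phi}(dd^c\Phi)^n/n!$, which is comparable to
$e^{-\Phi}\theta^n$.

We use H\"ormander's estimate in Demailly's form \cite{Dem}. If $\zeta$ is
smooth with $dd^c\zeta\ge-\theta/16$, then for every $\dbar$-closed $(0,1)$-form
$\beta$ with values in the bundle, the equation $\dbar t=\beta$ has a solution
with
\begin{equation} \label{eH}
 \int_Y|t|^2e^{-\zeta}\,d\mu_\Phi
 \le C\int_Y|\beta|_\theta^2e^{-\zeta}\,d\mu_\Phi ,
\end{equation}
provided the right-hand side is finite. Here $C$ depends only on $n$. (For $C^2$
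metrics, replace $\Phi$ by a smooth metric that is uniformly $C^2$-close to it.)

Suppose that $Y$ contains a coordinate ball $B_R=\{|w|<R\}$, $R\ge8$, on which
the bundle is trivialized, $\frac12dd^c|w|^2\le\theta\le2dd^c|w|^2$, and the
real Hessian of $\Phi$ is bounded by $C_0$. On each unit ball, $\Phi$ differs
from a real affine function by a bounded amount. Hence
\begin{equation} \label{eP}
 |s(y)|^2e^{-\Phi(y)}\le C\int_{|w-y|<1}|s|^2\,d\mu_\Phi,
 \qquad |y|\le R-1,
\end{equation}
for $s$ holomorphic. Let $K_Y$ and $K_B$ be the reproducing kernels of $Y$ and
of $B_R$ with respect to $d\mu_\Phi$. The weighted estimate in the next proof is
a well-known device; see \cite{BCh}, \cite{Del}.

\begin{lemma} \label{lLoc}
There are $c,C>0$, depending only on $n$ and $C_0$, such that
$$ \|K_Y(\cdot,y)-K_B(\cdot,y)\|_{L^2(B_R)}\le Ce^{-cR}e^{\Phi(y)/2},
 \qquad |y|\le R/2 . $$
\end{lemma}

\begin{proof}
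Take a cut-off $0\le\chi\le1$ supported in $B_R$, with $\chi=1$ on $B_{3R/4}$
and $|\nabla\chi|\le C$. For $c_1>0$, take $\zeta\ge0$ supported in $B_{3R/4}$,
equal to $c_1R$ on $B_{5R/8}$, with $|\nabla\zeta|+|\nabla^2\zeta|\le Cc_1$.

For $s$ holomorphic and square-integrable on $B_R$, put $t_s:=(I-\Pi)(\chi s)$,
where $\Pi$ is the Bergman projection of $Y$. Then $t_se^\zeta$ is orthogonal to
the holomorphic sections in $L^2(e^{-\zeta}d\mu_\Phi)$. It is therefore the
minimal solution of its own $\dbar$-equation. For small $c_1$, \eqref{eH} gives
$$ \int|t_s|^2e^\zeta\,d\mu_\Phi
 \le C\int|s\dbar\chi+t_s\dbar\zeta|^2e^\zeta\,d\mu_\Phi
 \le C\|s\|^2+Cc_1^2\int|t_s|^2e^\zeta\,d\mu_\Phi . $$
Fix $c_1$ so small that the last term can be absorbed. As $t_s$ is holomorphic
on $B_{3R/4}$, \eqref{eP} yields
$|t_s(y)|\le Ce^{-c_1R/2}e^{\Phi(y)/2}\|s\|$.

Write $K_y=K_Y(\cdot,y)$, so that $\|K_y\|\le Ce^{\Phi(y)/2}$ and
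$\spr{\chi s,K_y}=s(y)-t_s(y)$. Taking $s=K_y$, we get
$$ \int_Y(1-\chi)|K_y|^2\,d\mu_\Phi=t_{K_y}(y)\le Ce^{-c_1R/2}e^{\Phi(y)} . $$
For general $s$ it follows that
$|\spr{s,K_y}_{L^2(B_R)}-s(y)|\le Ce^{-c_1R/4}e^{\Phi(y)/2}\|s\|$,
which is the assertion.
\end{proof}

\begin{lemma} \label{lPert}
Let $\mu_0$ and $\mu_1=(1+q)\mu_0$ be measures with positive continuous
densities on a domain, where $|q|\le\gamma\le\frac12$. Their reproducing kernels
satisfy
$$ \|K_1(\cdot,y)-K_0(\cdot,y)\|_{L^2(\mu_0)}\le2\gamma K_0(y,y)^{1/2} $$
and
$$ \Big|K_1(x,y)-K_0(x,y)+\int K_0(x,\cdot)\,q\,K_0(\cdot,y)\,d\mu_0\Big|
 \le2\gamma^2K_0(x,x)^{1/2}K_0(y,y)^{1/2} . $$
\end{lemma}

\begin{proof}
The Toeplitz operator $T_q$ on the Bergman space of $\mu_0$ has norm at most
$\gamma$, and $K_1(\cdot,y)=(I+T_q)^{-1}K_0(\cdot,y)$. Expand in a Neumann
series.
\end{proof}

\begin{lemma} \label{lCont}
Let $\theta$ be complete, and let admissible metrics $e^{-\Phi_j}$ converge to
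$e^{-\Phi}$ in $C^2_{\rm loc}$. Then their distortion functions converge
pointwise.
\end{lemma}

\begin{proof}
Denote these functions by $\epsilon_j$ and $\epsilon$. Montel's theorem and
Fatou's lemma, applied to extremal sections, give
$\limsup\epsilon_j(x)\le\epsilon(x)$.

For the other inequality, let $s$ be an extremal section for $\epsilon(x)$ and
let $\sigma>0$. By completeness there is a compactly supported cut-off $\chi$,
equal to $1$ on a neighbourhood of $x$ independent of $\sigma$, with
$|\dbar\chi|_\theta\le\sigma$. For large $j$, the norm of $\chi s$ with respect
to $\Phi_j$ is at most $1+\sigma$. By \eqref{eH} there is $t_j$ of norm at most
$C\sigma$ such that $\chi s-t_j$ is holomorphic. Since $t_j$ is holomorphic near
$x$, also $t_j(x)=O(\sigma)$. Letting $j\to\infty$ and then $\sigma\to0$ gives
$\liminf\epsilon_j(x)\ge\epsilon(x)$.
\end{proof}

\section{The Lichnerowicz operator}
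From now on $\omega=\omega_h$ is asymptotically conical. We put
$g_{i\bar j}=\phi_{i\bar j}$, normalize the Riemannian metric $g$ so that it is
Euclidean for $\phi=|z|^2$, and write
$$ \Delta=g^{i\bar j}\partial_i\dbar_j, \qquad
 S=-\Delta\log\det(g_{i\bar j}) $$
for the Laplacian and the scalar curvature.

The metrics $r(x)^{-2}g$ have uniformly bounded geometry, to all orders, on
balls of a fixed radius around $x$. Hence (see e.g.\ \cite[Section~1]{TY}) there
is $a>0$ such that every $x\in X$ is the centre of a holomorphic chart
$\{|z|<a\}$, with a frame of $L$, in which
\begin{equation} \label{eC}
 \phi=r(x)^2\psi_x, \qquad \psi_x=|z|^2+O(|z|^3), \qquad
 \tfrac12I\le(\partial_i\dbar_j\psi_x)\le2I .
\end{equation}
All derivatives of $\psi_x$ are bounded independently of $x$, and $r$ is
comparable to $r(x)$ on the chart. We fix these charts, and define the weighted
H\"older spaces $C^{j,\alpha}_\beta$, $0<\alpha<1$, by the norms
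$$ \sup_{x\in X}\,r(x)^{-\beta}\|u\|_{C^{j,\alpha}(|z|<a)} . $$
Their intersection over all $j$ is denoted by $C^\infty_\beta$. Functions in
these spaces are real-valued.

Until further notice we assume that $S=0$. The derivative of the scalar
curvature in the direction of a potential $u$ is $-\cL u$, where
$$ \cL u:=\Delta^2u+\Ric^{i\bar j}u_{i\bar j} . $$
Since $S$ is constant, $\cL=\mathcal D^*\mathcal D$ with
$\mathcal Du=\dbar\nabla^{1,0}u$.

The operator $\cL$ is elliptic and formally self-adjoint. It can be expressed
through $g$ alone, so its coefficients approach those of a homogeneous operator
on the cone. For such operators, the theory of Lockhart and McOwen \cite{LM}
(see \cite{Mar} for H\"older spaces) provides a discrete set $\cE\subset\RR$
with the following property. For $\beta\notin\cE$, the map
\begin{equation} \label{eF}
 \cL:C^{j+4,\alpha}_\beta\to C^{j,\alpha}_{\beta-4}
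\end{equation}
is Fredholm, its kernel lies in $C^\infty_\beta$, and its range is the
annihilator of the kernel of $\cL$ in $C^\infty_{4-2n-\beta}$.

\begin{proposition} \label{pG}
For $\beta\in(0,1)\setminus\cE$, the map \eqref{eF} has a bounded right inverse
$G_\beta$, independent of $j$ and $\alpha$. If a bounded sequence $F_i$ in
$C^{0,\alpha}_{\beta-4}$ converges locally uniformly to $F$, then
$G_\beta F_i\to G_\beta F$ in $C^4_{\rm loc}$.
\end{proposition}

\begin{proof}
Let $v\in C^\infty_{4-2n-\beta}$ satisfy $\cL v=0$. Integrate $v\cL v$ by parts
over $\{r<\rho\}$. The boundary terms are $O(\rho^{4-2n-2\beta})$ and tend to
zero, so $\mathcal Dv=0$. Thus $\nabla^{1,0}v$ is holomorphic and
$\xi=J\nabla v$ is a Killing field. Both $\xi$ and $\nabla\xi$ tend to zero at
infinity.

The curvature tensor of a cone vanishes when one of its arguments is
$\partial_r$. The identity for the second derivatives of a Killing field
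therefore gives
$$ |\nabla_{\partial_r}\nabla\xi|\le Cr^{-2-\tau}|\xi| $$
on the end. Put $M(\rho)=\sup_{r\ge\rho}|\xi|$. Integrating twice from infinity
along radial lines, we obtain first $|\nabla\xi|\le Cr^{-1-\tau}M(r)$ and then
$M(\rho)\le C\rho^{-\tau}M(\rho)$. So $\xi=0$ near infinity, hence everywhere.
Thus $v$ is constant, and $v=0$ because it decays. This shows that \eqref{eF} is
surjective.

Choose a bounded open set $\Omega$ to which the finite-dimensional kernel of
\eqref{eF} restricts injectively. Let $G_\beta F$ be the solution of $\cL u=F$
that is orthogonal to this kernel in $L^2(\Omega)$. The last assertion follows
from the Arzel\`a-Ascoli theorem and the uniqueness of this solution.
\end{proof}

Given $\nu$, we now fix
$$ \delta,\alpha\in(0,\tfrac14) \qquad\text{with}\qquad
 \delta+\alpha<\nu, \quad \delta\notin\cE, \quad \delta+\alpha\notin\cE . $$

\section{TYZ expansions}
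We need the expansion of Catlin \cite{Cat} and Zelditch \cite{Zel} in its local
form. Let $\psi$ range over a family of functions on $\{|z|<a\}$ that is bounded
in every $C^j$ and uniformly strictly plurisubharmonic. Let
$\epsilon_{\kappa\psi}$ be the distortion function of the weight
$e^{-\kappa\psi}$ on this ball. Then for every $N$, as the real parameter
$\kappa$ tends to $+\infty$,
\begin{equation} \label{eT}
 \log\epsilon_{\kappa\psi}=\cB_\kappa(\psi)+O(\kappa^{-N-2}), \qquad
 \cB_\kappa(\psi):=\sum_{l=1}^{N+1}\kappa^{-l}b_l(\psi),
\end{equation}
in every $C^j(|z|\le a/2)$, uniformly over the family. The $b_l$ are universal
polynomials in the curvature of $dd^c\psi$ and its covariant derivatives
\cite{Lu}. They satisfy $b_l(c\psi)=c^{-l}b_l(\psi)$, and $b_1$ is half of the
scalar curvature.

This form of the expansion is what the proof of Berman, Berndtsson and
Sj\"ostrand \cite{BBS} gives. Their construction is local and involves finitely
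many derivatives of $\psi$ at each order, and its only global ingredient is
H\"ormander's estimate, which holds on the ball.

\begin{proposition} \label{pApp}
There are $v_1,v_2,\ldots\in C^\infty_\delta$ such that, for every $N\ge1$, the
function $v=\sum_{j=1}^Nk^{-j}v_j$ satisfies
$$ \cB_k(\phi+v)=O(k^{-N-2}) \qquad\text{in } C^\infty_{\delta-4}
 \text{ as } k\to\infty . $$
\end{proposition}

\begin{proof}
In the chart at $x$, with $r=r(x)$,
$$ b_l(\phi+v)=r^{-2l}\,b_l(\psi_x+r^{-2}v), $$
and $r^{-2}v_j=O(r^{\delta-2})$ with all derivatives. Apply Taylor's formula in
the variable $1/k$. Since $b_1(\psi_x)=0$, each term coming from $b_1$ carries
the factor $r^{-2}$ and at least one factor $O(r^{\delta-2})$. Each term coming
from $b_l$, $l\ge2$, is $O(r^{-4})$. Hence the coefficients lie in
$C^\infty_{\delta-4}$, and the remainder after the term $k^{-N-1}$ is
$O(k^{-N-2})$ in that space.

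The coefficient of $k^{-1}$ is zero. That of $k^{-j-1}$, $1\le j\le N$, is
$-\frac12\cL v_j+F_j$, where $F_j$ depends only on $v_1,\dots,v_{j-1}$. It
remains to take $v_j=2G_\delta F_j$ recursively.
\end{proof}

\section{Balanced metrics}
Fix $N\ge1$ and the corresponding $v$. For $x\in X$ we set
$$ \kappa=\kappa(x):=kr(x)^2, \qquad
 \eta=\eta(x):=k^{-N-2}r(x)^{\delta-4}, \qquad w:=\sqrt\kappa\,z . $$
Thus $\kappa\ge k$, the metric $kg$ is Euclidean at $x$ in the coordinates $w$,
and
\begin{equation} \label{eE}
 \kappa^{-N-2}\le\eta\le\kappa^{-15/8} .
\end{equation}
For real functions $f$ with locally Lipschitz second derivatives, put
$$ \|f\|_*:=\sup_{x\in X}\,\eta(x)^{-1}\|f\|_{C^{2,1}(|w|\le1)}, $$
where the derivatives are taken in the variable $w$ of the chart at $x$.

The correction to $h^ke^{-kv}$ is modelled on the identity
$$ \frac1{m(t)}=1+\frac{b(t)}{t^2}, \qquad
 b(t):=\frac{t^2(1-m(t))}{m(t)}, $$
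with $m$ as in \eqref{eM}. The function $b$ is smooth on $[0,\infty)$ and
decreases rapidly together with its derivatives. So $b(-\Delta_0)$ is the
convolution on $\CC^n$ with a real radial Schwartz function, which we write as
$\fb(|w|)$.

Let $\chi$ be a smooth function on $[0,\infty)$ with $\chi=1$ on $[0,\frac12]$
and support in $[0,1)$. Choose $a'>0$ so that the geodesic ball of radius
$a'r(x)$ about $x$ lies within the chart at $x$ and within the injectivity
radius. Define
$$ Qf(x):=k^n\int_X\fb\big(\sqrt k\,d(x,y)\big)\,
 \chi\Big(\frac{d(x,y)}{a'r(x)}\Big)f(y)\,d\mathrm{vol}_g(y) $$
and
$$ U:=k^2G_{\delta+\alpha}Qf, \qquad h_f:=h^ke^{-kv-f-U} . $$

\begin{proposition} \label{pMain}
There is $A>0$ such that, for all large $k$ and all $f$ with $\|f\|_*\le A$, the
metric $h_f$ is admissible with respect to $\theta=k\omega$, and
$$ \|f+\log\epsilon_{h_f}\|_*\le A . $$
\end{proposition}

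\begin{proof}
Let $A$ be arbitrary for the moment. We work in the chart at a point $x$. The
constants in $O(\cdot)$ may depend on $A$ and $N$, but not on $x$, $k$ or $f$.
Put
$$ R:=\kappa^{1/28}, \qquad \gamma:=\kappa^{\alpha/2}R^4\eta . $$
Call a quantity \emph{negligible} if it is $O(\kappa^{-1/8}\eta)$. By \eqref{eE}
and $\alpha<\frac14$, the quantities
\begin{equation} \label{eN}
 \kappa^{-1/2}R^3\gamma, \qquad \gamma^2, \qquad e^{-cR}
\end{equation}
are negligible. We write $B_\rho=\{|w|<\rho\}$, and
$\widetilde F:=\chi(|w|/R)F$ for a function $F$ on $B_R$.

\smallskip\noindent\emph{Step 1. The size of $U$.}
On the support of the kernel of $Q$ we have $f=O(\eta)$. Hence $Qf$ and its
gradient in $w$ are $O(\eta)$, and the $C^{0,\alpha}$ norm of $Qf$ in the
variable $z$ is $O(\kappa^{\alpha/2}\eta)$. In other words, $Qf$ has norm
$O(k^{\alpha/2-N-2})$ in $C^{0,\alpha}_{\delta+\alpha-4}$.
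By Proposition~\ref{pG},
\begin{equation} \label{eU}
 \|U\|_{C^{4,\alpha}(|z|<a)}=O(k^{\alpha/2-N}r(x)^{\delta+\alpha})
 =O(\kappa^{2+\alpha/2}\eta).
\end{equation}
In particular,
\begin{equation} \label{eU2}
 |\nabla_w^2(f+U)|=O(\kappa^{1+\alpha/2}\eta)=O(\kappa^{-3/4}) .
\end{equation}
Since also $|dd^cv|_\omega=O(1/k)$, the metric $h_f$ is admissible for large
$k$.

Let $p$ be the Taylor polynomial of degree three of $U$ at $z=0$, and put
$V:=U-p$. By \eqref{eU},
\begin{equation} \label{eV}
 |\nabla_w^jV|=O(\kappa^{\alpha/2}R^{4-j}\eta) \qquad\text{on }B_R,
 \quad 0\le j\le4 .
\end{equation}
The local weight of $h_f$ now splits as
$$ \Phi=\Phi^0+D, \qquad \Phi^0:=k(\phi+v)+p, \qquad D:=V+f, $$
where $\|D\|_{C^2(B_R)}=O(\gamma)$. The part $\Phi^0$ varies on the scale of the
chart and will be handled by the TYZ expansion. The part $D$ is so small that
only its first order effect matters.

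\smallskip\noindent\emph{Step 2. The weight $\Phi^0$.}
We have $\Phi^0=\kappa\psi$, where
$$ \psi=\psi'+\kappa^{-1}p, \qquad \psi'=\psi_x+r(x)^{-2}v . $$
In every $C^j(|z|<a)$,
\begin{equation} \label{eS}
 \psi'-\psi_x=O(\kappa^{-7/8}), \qquad
 \kappa^{-1}p=O(\kappa^{1+\alpha/2}\eta)=O(\kappa^{-3/4}) .
\end{equation}
So, once $k$ is large in terms of $A$, the functions $\psi$ lie in a family as
in \eqref{eT} which does not depend on $A$. Linearize $b_1$ at $\psi_x$, and use
the Lipschitz bounds for the other $b_l$. By \eqref{eS},
$$ \cB_\kappa(\psi)-\cB_\kappa(\psi')
 =-\tfrac12k^{-2}\cL p+O(\kappa^{\alpha/2-1/2}\eta) $$
in every $C^j(|z|<a)$.

The function $k^{-2}\cL p$ and all its $z$-derivatives are
$O(\kappa^{\alpha/2}\eta)$. Denoting by $\lambda$ its value at $z=0$, we
therefore have
\begin{equation} \label{eLam}
 \lambda=O(\gamma), \qquad
 k^{-2}\cL p-\lambda \text{ is negligible in } C^3(B_R) .
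\end{equation}
Finally, $\cB_\kappa(\psi')=\cB_k(\phi+v)$ is controlled by
Proposition~\ref{pApp}, and the remainder in \eqref{eT} by \eqref{eE}. Let
$\epsilon^0$ be the distortion function of $\Phi^0$ on the chart. We conclude
that
\begin{equation} \label{e0}
 \log\epsilon^0=-\tfrac12\lambda+F+\text{negligible}
 \qquad\text{in } C^3(\overline B_1),
\end{equation}
where $\|F\|_{C^{2,1}(\overline B_1)}\le C_1\eta$ with $C_1$ \emph{independent
of} $A$.

\smallskip\noindent\emph{Step 3. The effect of $D$.}
A change of frame does not alter distortion functions, so we may subtract from
$\Phi^0$ and $\Phi$ the affine part of $\Phi^0$ at $w=0$. Then \eqref{eC} and
\eqref{eS} give
$$ \Phi^0-|w|^2=O(\kappa^{-1/2}R^3) \qquad\text{in } C^2(B_R). $$
Let $d\mu_F=\pi^{-n}e^{-|w|^2}dw$ be the Gaussian measure. On $B_R$,
$$ \mu_{\Phi^0}=\big(1+O(\kappa^{-1/2}R^3)\big)\mu_F, \qquad
 \mu_\Phi=(1+q)\mu_{\Phi^0}, $$
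where
$$ q=e^{-D}\,\frac{\det(\Phi^0_{i\bar j}+D_{i\bar j})}{\det(\Phi^0_{i\bar j})}-1
 =-(1-\Delta_0)D+\text{negligible}=O(\gamma). $$

Let $K$ be the kernel of $h_f$ on $X$, and $K^0$ that of $\Phi^0$ on the chart.
Let $K_B$ and $K^0_B$ be the corresponding kernels of $B_R$. Below,
$|w|,|w'|\le2$. By Lemma~\ref{lLoc} and \eqref{eP}, both $K-K_B$ and
$K^0-K^0_B$ are $O(e^{-cR})$ at $(w,w')$. By Lemma~\ref{lPert}, combined with
Lemma~\ref{lLoc} for the Fock space,
\begin{equation} \label{eFock}
 \big\|K^0_B(\cdot,w')-e^{\spr{\cdot,w'}}\big\|_{L^2(B_R,\mu_F)}
 =O(\kappa^{-1/2}R^3).
\end{equation}
Apply the second part of Lemma~\ref{lPert} to $\mu_{\Phi^0}$ and $\mu_\Phi$, and
use \eqref{eFock} and the Cauchy-Schwarz inequality in the integral. We get
$$ K(w,w')-K^0(w,w')=\int_{\CC^n}e^{\spr{w,\xi}+\spr{\xi,w'}}
 (1-\Delta_0)\widetilde D(\xi)\,d\mu_F(\xi)+\text{negligible}. $$
Indeed, all errors are of the types \eqref{eN}, including the Gaussian tail
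caused by the cut-off.

The integral is $O(\gamma)$, and
$K^0(w,w')=e^{\spr{w,w'}}(1+O(\kappa^{-1/2}R^3))$. So $\log(K/K^0)$ is well
defined, and it equals $e^{-\spr{w,w'}}$ times this integral, up to a negligible
error. The error is holomorphic in $w$ and $\ow'$. By the Cauchy estimates, it
remains negligible in $C^3(\overline B_1)$ on the diagonal. On the diagonal, the
main term is the convolution of $(1-\Delta_0)\widetilde D$ with
$\pi^{-n}e^{-|w|^2}$, which is $e^{\Delta_0}(1-\Delta_0)\widetilde D$.

Write $\mathcal M:=m(-\Delta_0)=I-e^{\Delta_0}(1-\Delta_0)$. Since
$\log\epsilon_{h_f}=\log\epsilon^0-D+\log(K/K^0)$, we arrive at
\begin{equation} \label{e1}
 f+\log\epsilon_{h_f}=\log\epsilon^0-\mathcal M\widetilde V
 +(I-\mathcal M)\widetilde f+\text{negligible}
 \qquad\text{in } C^3(\overline B_1).
\end{equation}

\smallskip\noindent\emph{Step 4. Cancellation.}
By construction, $k^{-2}\cL V=Qf-k^{-2}\cL p$. On $B_R$, in the coordinates $w$,
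the operator $k^{-2}\cL$ differs from $\Delta_0^2$ by an operator of order four
with coefficients $O(\kappa^{-1/2}R)$. By \eqref{eV} and \eqref{eLam},
$$ \Delta_0^2V=Qf-\lambda+\text{negligible} \qquad\text{on } B_R . $$
On $B_R$, distances and volumes for $kg$ agree with the Euclidean ones up to
factors $1+O(\kappa^{-1/2}R)$. As $\fb$ is a Schwartz function, it follows that
$Qf-b(-\Delta_0)\widetilde f$ is negligible on $B_{R/4}$. Therefore
$$ \Delta_0^2\widetilde V=b(-\Delta_0)\widetilde f-\lambda+e
 \qquad\text{on }\CC^n, $$
where $e$ is negligible on $B_{R/4}$ and is $O(\gamma)$ everywhere.

By \eqref{eM}, $\mathcal M=W\Delta_0^2$ with
$W:=\int_0^1se^{s\Delta_0}\,ds$. The third derivatives of $e^{s\Delta_0}$ have
norm $O(s^{-3/2})$ on $L^\infty$, so $W$ is bounded from $L^\infty$ into
$C^3(\CC^n)$. The values of $e$ outside $B_{R/4}$ contribute only $O(e^{-cR})$
to $We$ in $C^3(\overline B_1)$. Hence $We$ is negligible in that space.
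Moreover $W1=\frac12$, and $W\,b(-\Delta_0)=I-\mathcal M$ by the definition of
$b$. Thus
$$ \mathcal M\widetilde V=(I-\mathcal M)\widetilde f-\tfrac12\lambda
 +\text{negligible} \qquad\text{in } C^3(\overline B_1). $$

Insert this and \eqref{e0} into \eqref{e1}. The terms with $\widetilde f$
cancel, and so do the terms with $\lambda$. What remains is
$$ \|f+\log\epsilon_{h_f}\|_*\le C_1+O(k^{-1/8}). $$
Take $A=C_1+1$, and then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
Fix $N\ge2$ and a large $k$. The set $\cK=\{f:\|f\|_*\le A\}$ is convex, and
compact in the Fr\'echet space $C^2_{\rm loc}(X)$. By Proposition~\ref{pMain},
the map
$$ Tf:=f+\log\epsilon_{h_f} $$
sends $\cK$ into itself.

If $f_j\to f$ in $\cK$, then $Qf_j\to Qf$ locally uniformly, and boundedly in
$C^{0,\alpha}_{\delta+\alpha-4}$. By Proposition~\ref{pG}, $h_{f_j}\to h_f$ in
$C^2_{\rm loc}$. By Lemma~\ref{lCont}, $Tf_j\to Tf$ pointwise, and hence in
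$\cK$ by compactness. So $T$ is continuous, and the Schauder-Tychonoff theorem
supplies a fixed point $f$. For this $f$,
$$ \epsilon_{h_f}\equiv1 . $$
Locally this reads $\Phi(w)=\log K(w,w)$, so $h_f$ is real-analytic. Its
curvature is comparable with $k\omega$, hence complete.

We turn to the estimates. Put $u=f+U$. By \eqref{eU} and \eqref{eU2},
\begin{equation} \label{eu}
 |u|\le C_Nk^{\alpha/2-N}r^\nu, \qquad
 |k^{-1}dd^cu|_\omega\le C_Nk^{\alpha/2-N-1}r^{\nu-2} .
\end{equation}
In the frame of Step~3, the kernel $K$ is bounded and bounded away from zero for
$|w|,|w'|\le2$. By the Cauchy estimates, all $w$-derivatives of
$\Phi=\log K(w,w)$ are bounded on $B_1$, uniformly in $x$ and $k$. The same is
true of the $w$-derivatives of $k(\phi+v)$ of order at least two. So
$\nabla_w^2u$ is bounded in every $C^{2j}(B_1)$, while it is $O(k^{-N})$ in
$C^0$. By interpolation, it is $O(k^{-N/2})$ in $C^j(B_1)$. In terms of $g$,
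this means that
\begin{equation} \label{ed}
 |\nabla^j(k^{-1}dd^cu)|_\omega\le C_{N,j}\,k^{(j-N)/2} .
\end{equation}

The curvature of $h_f$, divided by $k$, is $\omega+dd^cv+k^{-1}dd^cu$. By
\eqref{eu} and \eqref{ed}, there is a constant $C'_N$ such that, for all large
$k$,
$$ |kv+u-v_1|\le C'_Nk^{-1}r^\nu, \qquad
 |dd^c(v+k^{-1}u-k^{-1}v_1)|_\omega\le C'_Nk^{-2}r^{\nu-2}, $$
and
$$ \Big|\nabla^jdd^c\Big(v+k^{-1}u-\sum_{i=1}^Jk^{-i}v_i\Big)\Big|_\omega
 \le C'_Nk^{-J-1} \qquad\text{whenever } j+2J+2\le N . $$
Choose a strictly increasing sequence $k_N\ge C'_N$ such that all this holds for
$k\ge k_N$. For $k_N\le k<k_{N+1}$, let $h_k$ be the metric constructed with the
value~$N$. As $C'_N\le k$ and the $v_i$ do not depend on $N$, we obtain
\eqref{eA} and \eqref{eB}.

For the converse, drop the assumption $S=0$. For large $k$ the given metrics are
admissible with respect to $k\omega$. In the chart at a point $x$, we can choose
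frames in which their weights are $\kappa\psi_k$, with $\psi_k\to\psi_x$
smoothly after shrinking the chart. By Lemma~\ref{lLoc} and \eqref{eT}, the
logarithms of their distortion functions at $x$ equal $S(x)/2k+o(1/k)$. These
logarithms do not depend on $x$, so $S$ is constant. Since $S=O(r^{-2})$, it
vanishes.
\end{proof}

\begin{remark*}
If a compact group acts holomorphically on $(X,L)$, preserving $h$ and $r$, then
the $h_k$ can be chosen invariant. Indeed, $Q$ is equivariant, and on invariant
functions we may replace $G_\beta F$ by its average over the group. The $v_j$
are then invariant, and $T$ preserves the compact convex set of invariant
elements of $\cK$.
\end{remark*}

\section{Cones and the Kepler manifold}

\begin{proof}[Proof of Theorem~\ref{tB}]
We use the Calabi ansatz in the form given by Hwang and Singer \cite{HS}. Let
$\omega_B\in c_1(E)$ have constant scalar curvature $S_B>0$, and equip $E$ with
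a Hermitian metric of curvature $\omega_B$. Let $\pi:X\to B$ be the total space
of $E^{-1}$, let $B_0$ be its zero section, and put $t=\log|\xi|^2$ for
$\xi\in X\setminus B_0$.

For a potential $\phi=\phi(t)$, set $x=\phi'(t)$ and $\Theta(x)=\phi''(t)$. With
$\vartheta$ the connection form of the circle bundle, the metric and its scalar
curvature are
$$ g=x\,g_B+\frac{dx^2}{4\Theta}+\Theta\,\vartheta^2, \qquad
 S=\frac{S_B}x-\frac{(x^{n-1}\Theta)''}{x^{n-1}} . $$
Put $c=S_B/(n(n-1))$, and define $\Theta$ on $[1,\infty)$ by
$$ x^{n-1}\Theta(x)=c\,\big(x^n-1-n(x-1)\big)+x-1 . $$
Then $S=0$ and $\Theta>0$ for $x>1$. The variable $t=\int dx/\Theta$ runs over
all of $\RR$.

Since $\Theta(1)=0$ and $\Theta'(1)=1$, the difference $\phi-t$ is a smooth
function of $e^t$ up to $e^t=0$, and $g$ extends to a K\"ahler metric on $X$.
The bundle $L=\pi^*E$ is trivialized outside $B_0$ by the inverse of the
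tautological section. In this trivialization, $e^{-\phi}$ extends to a smooth
Hermitian metric on $L$ whose curvature is the K\"ahler form of $g$. Finally,
$\Theta=cx(1+O(x^{1-n}))$, and the substitution $x=cr^2$ shows that $g$ is
asymptotically conical with $\tau=2n-2$.

Theorem~\ref{tA} now gives complete balanced metrics $h_k$ on $L^k$ for all
large~$k$. Square-integrable holomorphic sections on $X\setminus B_0$ extend
across $B_0$. So the restriction of $h_k$ to $X\setminus B_0$ has the same
Bergman space, and is again balanced.

As $B_0$ has real codimension two, the metric completion of
$(X\setminus B_0,\omega_k)$ is $(X,\omega_k)$. An isometry between two of the
restricted metrics therefore extends to $X$ and preserves $B_0$. But the volume
of $B_0$ for $\omega_k$ is a fixed positive multiple of $k^{n-1}$. Hence
different $k$ give non-isometric metrics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
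(i) Apply the last proof to the quadric $B\subset\mathbb P^n$ with
$E=\mathcal O(1)$ and the metric induced by $dd^c\log|z|^2$. This metric is
Einstein, with $S_B=(n-1)^2$. Here $X\setminus B_0=\HH$, the manifold $X$ is the
blow-up of the cone at its vertex, and $L$ is trivial over $\HH$. By the remark
at the end of Section~5, the weights $h_k$ can be taken invariant under
$O(n+1,\RR)$ and under $z\mapsto e^{i\sigma}z$. They then depend only on $|z|$.

(ii) Let $h$ be a balanced weight on $\HH$, so that $1/h$ is a constant multiple
of $\sum_j|f_j|^2$, where $\{f_j\}$ is an orthonormal basis of $A^2_h$. The cone
$\HH\cup\{0\}$ is normal, so each $f_j$ extends holomorphically to the vertex.

Fix $z\in\HH$. The map $F(\sigma):=(f_j(\sigma z))_j$ is holomorphic from
$\CC\setminus\{0\}$ into $\ell^2$, and its components are entire. Its Laurent
coefficients of negative index therefore vanish, and $F$ is entire. In
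particular, $1/h(\sigma z)$ stays bounded as $\sigma\to0$, so $h$ is not
commensurable with a positive power of $|z|$.

Write $F=\sigma^lF_1$ with $F_1(0)\ne0$. The restriction of $\omega_h$ to the
punctured line through $z$ is $dd^c\log\|F_1\|^2$, which is smooth across
$\sigma=0$. Hence the path $\sigma z$, $0<\sigma\le1$, has finite length, and
the metric is incomplete.
\end{proof}

For the Kepler manifold, the constant $c$ above equals $(n-1)/n$. The limit of
the metrics $\omega_k/k$ is thus asymptotic to the Ricci-flat cone with
potential $|z|^{2(n-1)/n}$. Among the weights $e^{-s|z|^{2m}}$ studied in
\cite{BEY}, this is precisely the one for which the coefficient
$(1-n)(mn-n+1)/2m$ of the first correction in the TYZ expansion vanishes.

\begin{thebibliography}{99}

\bibitem{BBS} R. Berman, B. Berndtsson, J. Sj\"ostrand: {\it A direct approach
to Bergman kernel asymptotics for positive line bundles,\/} Ark. Mat. {\bf 46}
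(2008), 197--217.

\bibitem{BCh} B. Berndtsson, P. Charpentier: {\it A Sobolev mapping property of
the Bergman kernel,\/} Math. Z. {\bf 235} (2000), 1--10.

\bibitem{BEY} H. Bommier-Hato, M. Engli\v s, E.-H. Youssfi: {\it Bergman
kernels, TYZ expansions and Hankel operators on the Kepler manifold,\/}
arXiv:1601.03721.

\bibitem{BEY2} H. Bommier-Hato, M. Engli\v s, E.-H. Youssfi: {\it Radial
balanced metrics on the unit ball of the Kepler manifold,\/} arXiv:2004.05228.

\bibitem{CS} D.M.J. Calderbank, M.A. Singer: {\it Einstein metrics and complex
singularities,\/} Invent. Math. {\bf 156} (2004), 405--443.

\bibitem{CA} F. Cannas Aghedu: {\it On the balanced condition for the
Eguchi-Hanson metric,\/} arXiv:1808.06221.

\bibitem{CAL} F. Cannas Aghedu, A. Loi: {\it The Simanca metric admits a regular
quantization,\/} arXiv:1809.04431.

\bibitem{Cat} D. Catlin: {\it The Bergman kernel and a theorem of Tian,\/}
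Analysis and geometry in several complex variables (Katata, 1997), pp.~1--23,
Birkh\"auser, Boston, 1999.

\bibitem{CH} R.J. Conlon, H.-J. Hein: {\it Asymptotically conical Calabi-Yau
manifolds,~I,\/} Duke Math. J. {\bf 162} (2013), 2855--2902.

\bibitem{Del} H. Delin: {\it Pointwise estimates for the weighted Bergman
projection kernel in $\CC^n$, using a weighted $L^2$ estimate for the $\dbar$
equation,\/} Ann. Inst. Fourier {\bf 48} (1998), 967--997.

\bibitem{Dem} J.-P. Demailly: {\it Estimations $L^2$ pour l'op\'erateur $\dbar$
d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete,\/} Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982),
457--511.

\bibitem{Don} S.K. Donaldson: {\it Scalar curvature and projective
embeddings~I,\/} J.~Diff. Geom. {\bf 59} (2001), 479--522.

\bibitem{Eng} M. Engli\v s: {\it Weighted Bergman kernels and balanced
metrics,\/} RIMS Kokyuroku {\bf 1487} (2006), 40--54.

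\bibitem{Fine} J. Fine: {\it Quantization and the Hessian of Mabuchi energy,\/}
Duke Math. J. {\bf 161} (2012), 2753--2798.

\bibitem{HS} A.D. Hwang, M.A. Singer: {\it A momentum construction for
circle-invariant K\"ahler metrics,\/} Trans. Amer. Math. Soc. {\bf 354} (2002),
2285--2325.

\bibitem{Kro} P.B. Kronheimer: {\it The construction of ALE spaces as
hyper-K\"ahler quotients,\/} J.~Diff. Geom. {\bf 29} (1989), 665--683.

\bibitem{LeB} C. LeBrun: {\it Counter-examples to the generalized positive
action conjecture,\/} Comm. Math. Phys. {\bf 118} (1988), 591--596.

\bibitem{LM} R.B. Lockhart, R.C. McOwen: {\it Elliptic differential operators on
noncompact manifolds,\/} Ann. Scuola Norm. Sup. Pisa {\bf 12} (1985), 409--447.

\bibitem{LZZ} A. Loi, M. Zedda, F. Zuddas: {\it Ricci flat Calabi's metric is
not projectively induced,\/} arXiv:1912.05223.

\bibitem{Lu} Z. Lu: {\it On the lower order terms of the asymptotic expansion of
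Tian-Yau-Zelditch,\/} Amer. J. Math. {\bf 122} (2000), 235--273.

\bibitem{Mar} S.P. Marshall, {\it Deformations of special Lagrangian
submanifolds,\/} D.Phil. thesis, University of Oxford, 2002.

\bibitem{OSY} H. Ono, Y. Sano, N. Yotsutani: {\it An example of an
asymptotically Chow unstable manifold with constant scalar curvature,\/}
Ann. Inst. Fourier {\bf 62} (2012), 1265--1287.

\bibitem{Ste} M.B. Stenzel: {\it Ricci-flat metrics on the complexification of a
compact rank one symmetric space,\/} Manuscripta Math. {\bf 80} (1993),
151--163.

\bibitem{SS} J. Sun, S. Sun: {\it An infinite dimensional balanced embedding
problem~I: existence,\/} arXiv:2309.01097.

\bibitem{SZ} S. Sun, J. Zhang: {\it No semistability at infinity for Calabi-Yau
metrics asymptotic to cones,\/} Invent. Math. {\bf 233} (2023), 461--494.

\bibitem{TY} G. Tian, S.-T. Yau: {\it Complete K\"ahler manifolds with zero
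Ricci curvature.~I,\/} J.~Amer. Math. Soc. {\bf 3} (1990), 579--609.

\bibitem{Zel} S. Zelditch: {\it Szeg\"o kernels and a theorem of Tian,\/}
Int. Math. Res. Not. {\bf 6} (1998), 317--331.

\end{thebibliography}
\end{document}
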